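\documentclass{ws-procs9x6}

\newcommand{\dvb}{\bar{D}^*}
\newcommand{\jpsi}{J/\psi}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\bma}{\left(\begin{matrix}}
\newcommand{\ema}{\end{matrix}\right)}

\begin{document}
\title{Exact level-counting criterion for coupled-channel poles in finite volume and the $Z_c(3900)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which resonance poles can escape notice when finite-volume levels are counted. For any number of channels and any Riemann sheet, we find the exact minimum number of levels in an energy window among all causal unitarized amplitudes with a pole at a prescribed position. The answer depends on the loop functions alone. We then apply it to $S$-wave $\jpsi\,\pi$ and $D\dvb$ scattering in a $1.92$~fm box. For every causal contact kernel, a pole within $50$~MeV of the $D\dvb$ threshold forces a level beyond the free count, at least $53$~MeV below the first excited free $D\dvb$ level.
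\end{abstract}

\bodymatter

\section{Introduction}

Lattice QCD now resolves many two-hadron levels in a single box. L\"uscher's condition~\cite{Luscher}, or its counterpart for unitarized amplitudes~\cite{Doring}, turns them into constraints on scattering. A resonance is commonly expected to add a level to the free spectrum, and no such level has been seen for the $Z_c(3900)$~\cite{HSC,CLQCD,Sadl}.

Yan, Zhou and Guo~\cite{YZG} nevertheless found a $\jpsi\pi$--$D\dvb$ amplitude that agrees with the levels of Refs.~\cite{HSC,CLQCD} and has a second-sheet pole at $(3887.2-1.5i)$~MeV. Joint fits to lattice and experimental data have since supported this compatibility~\cite{Yan,Sadl}. A recent one~\cite{Chen}, which uses the levels up to about the $D\dvb$ threshold, gives a third-sheet pole at $(3879.6-32.2i)$~MeV.

These works examine particular parametrizations. So do the known examples in which a pole produces no isolated extra level~\cite{BDY}, or only a large downward shift of the first excited $D\dvb$ level~\cite{Albaladejo}. Ref.~\cite{Hyodo} relates the number of levels to the phase shift, and Ref.~\cite{Salg} continues lattice amplitudes by Nevanlinna--Pick interpolation. To our knowledge, no criterion has been given that decides when a pole on a given sheet must add a level.

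In this note we derive such a criterion. It is necessary and sufficient, and it covers all causal kernels at once. The tools are classical. Counting eigenvalues by the signs of a matching matrix goes back to Refs.~\cite{WW,Johnson}, and the eigenvalues of the L\"uscher matrix are used in Ref.~\cite{Woss}. Functions that are positive on an interval, and their generalizations with negative squares, are treated in Refs.~\cite{KN,DM}. What is new is the exact link between the level count and the poles on unphysical sheets. We first set up the count, then prove the criterion, and finally apply it to the $Z_c(3900)$.

\section{Causal amplitudes in finite volume}

For $n$ coupled channels we write~\cite{OO,Doring}
\begin{equation}\label{eq.T}
T(s)=[1+N(s)\,G(s)]^{-1}N(s)\,,\qquad \det[1+N(s)\,\Gt(s)]=0\,.
\end{equation}
The first equation is the amplitude and the second fixes the levels in a box of side $L$. For an $S$-wave channel with masses $m_1,m_2$,
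\begin{equation}\label{eq.G}
G(s)=\int\frac{{\rm d}^3p}{(2\pi)^3}\,\frac{\omega_1+\omega_2}{2\omega_1\omega_2\,[s-(\omega_1+\omega_2)^2]}\,,\qquad \omega_j=\sqrt{p^2+m_j^2}\,,
\end{equation}
with one subtraction. In $\Gt$ the integral is replaced by a sum over the box momenta.

On a sheet $\eta$, the loop function $G^\eta$ is obtained by adding $ik_i/(4\pi\sqrt s)$ to $G_i$ in the chosen channels, $k_i$ being the center-of-mass momentum. Complex poles come in mirror pairs, so we always take the member with $\im z>0$. It satisfies $\det[1+N(z)G^\eta(z)]=0$.

A symmetric matrix function $F$ is called Herglotz if it is analytic for $\im s>0$ and $\im F\geq0$ there. We use the following standard facts~\cite{GT}. If $\det F\not\equiv0$, then $F$ is invertible for $\im s>0$ and $-F^{-1}$ is Herglotz. Where $F$ is real and meromorphic on the real axis, it is nondecreasing, and its poles have the form $R/(s_0-s)$ with $R\geq0$. We write $r(F)$ for the rank of the residue at a given real point, and $n_-$ for the number of negative eigenvalues of a matrix.

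We call the amplitude \emph{causal} if $N$ is Herglotz, and real and meromorphic on the energy window under study. The subtraction constants are arbitrary. This is the class of Castillejo, Dalitz and Dyson~\cite{CDD}. It allows any real constant matrix, any number of bare poles, and terms in $s$ or $\sqrt s$ with positive semidefinite coefficients. It contains the kernel of Ref.~\cite{YZG} for $c_{22}^1\geq0$, and the best fit of Ref.~\cite{Chen}, where $N=-V$ and the slope of $V_{22}$ is negative. The kernel of Ref.~\cite{Yan}, which produces first-sheet poles, lies outside it.

A causal amplitude has no complex pole on the physical sheet. Indeed, $(1+NG)v=0$ gives $v^\dagger G^\dagger v=-(Gv)^\dagger N(Gv)$. The left side has a positive imaginary part and the right side does not.

Of the finite-volume loop we need only that $-\Gt$ is Herglotz, real and meromorphic on the window, with $\Gt'<0$ between its poles. This is evident from Eq.~\eqref{eq.G}. It remains true when real, linearly independent vertex functions are inserted in the sum. We therefore allow $\Gt$ to be a full symmetric matrix, as it is when partial waves mix.

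The determinant in Eq.~\eqref{eq.T} is the ratio of the interacting and free characteristic functions, and the latter vanishes at the bare poles and at the free levels. The multiplicity of a level at a real point is thus
\begin{equation}\label{eq.mult}
\ord\det[1+N\Gt]+r(N)+r(\Gt)\,,
\end{equation}
where poles have negative order. In particular, an unshifted free level is counted.

Fix a window $x<s<y$ whose end points are not levels, free levels or poles of $N$, and such that
\begin{equation}
D=\Gt(x)-\Gt(y)
\end{equation}
is invertible. Let $\Nl$ be the number of levels in the window, let $m=\sum r(\Gt)$ be the number of free levels in it, and put
\begin{equation}
\nu=m-n_-(D)\,.
\end{equation}
When $D>0$, $\nu$ is simply the free count.

\begin{lemma}\label{lem.1}
Let $F$ be Herglotz, real and meromorphic on $[s_1,s_2]$, and finite and invertible at $s_1$ and $s_2$. At each point of the interval $\ord\det F=r(F^{-1})-r(F)$, and
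\begin{equation}\label{eq.inertia}
\sum_{s_1<s<s_2}\ord\det F=n_-(F(s_1))-n_-(F(s_2))\,.
\end{equation}
\end{lemma}

\begin{proof}
Both $F$ and $F^{-1}$ have at most simple poles, so the exponents in the local Smith form of $F$ are $-1$, $0$ or $1$. This gives the first statement, which is local and needs only $\det F\not\equiv0$.

For $\im s>0$ the eigenvalues of $F$ are nonzero and have arguments in $[0,\pi]$. The sum of these arguments is a continuous branch of $\arg\det F$. It equals $\pi n_-(F)$ at the real points where $F$ is finite and invertible. It drops by $j\pi$ when $s$ passes from left to right above a point where $\det F$ has order $j$.
\end{proof}

We may choose the subtraction constants so that $\Gt(y)=0$. To see this, put $\gamma=\Gt(y)$ and $K=(1+N\gamma)^{-1}N$, which is finite at $y$. Then
\begin{equation}
1+NG=(1+N\gamma)\,[1+K(G-\gamma)]\,,
\end{equation}
and likewise for $\Gt$. Hence the replacement of $N,G,\Gt$ by $K,G-\gamma,\Gt-\gamma$ leaves $T$ unchanged. Next consider the Herglotz matrix
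\begin{equation}
M=\bma N&1\\1&-\gamma\ema,\qquad
M^{-1}=\bma\gamma&1\\1&0\ema-\bma\gamma\\1\ema K\bma\gamma&1\ema .
\end{equation}
The lower right block of $-M^{-1}$ is $K$, so $K$ is Herglotz. Since $\det M=\pm\det(1+N\gamma)$, Lemma~\ref{lem.1} gives $\ord\det(1+N\gamma)+r(N)=r(K)$. The multiplicities~\eqref{eq.mult} are therefore unchanged too. All proofs below use this normalization, in which $\Gt(x)=D$.

\begin{lemma}\label{lem.2}
Let $\Gt(y)=0$, let $\ell=\sum r(N)$ count the poles of $N$ in the window, and put $Y=N+\Gt^{-1}$. Then
\begin{equation}\label{eq.count}
\Nl=\nu+\ell+n_-(Y(x+0))\,.
\end{equation}
Hence $\Nl\geq\nu$. Equality holds if and only if $H(s)=N(s)+D^{-1}$ is analytic and positive definite on $[x,y]$.
\end{lemma}

\begin{proof}
We have $\det(1+N\Gt)=\det Y\det\Gt$, and both $Y$ and $-\Gt$ are Herglotz. Just below $y$ the matrix $\Gt$ is small and positive definite. There $n_-(Y)=0$ and $n_-(-\Gt)=n$. At $x$ we have $n_-(-\Gt)=n-n_-(D)$.

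By Eq.~\eqref{eq.inertia}, the orders of $\det Y$ in the window add up to $n_-(Y(x+0))$, and those of $\det\Gt$ add up to $-n_-(D)$. Summing Eq.~\eqref{eq.mult} over the window gives Eq.~\eqref{eq.count}.

If $\Nl=\nu$, then $N$ has no pole in the window. It has none at $x$ either, since that would give $Y$ a large negative eigenvalue just above $x$. Thus $H(x)=Y(x)\geq0$, and this matrix is invertible because $x$ is not a level. As $H$ is nondecreasing, it is positive definite on $[x,y]$. The converse follows at once from Eq.~\eqref{eq.count}.
\end{proof}

\section{Level counting and resonance poles}

Fix a sheet $\eta$ and a point $z$ with $\im z>0$. We leave aside the exceptional points at which $\Gt(x)-G^\eta(z)$ or $\Gt(y)-G^\eta(z)$ is singular. Define
\begin{equation}\label{eq.W}
W=[\Gt(x)-\Gt(y)]^{-1}+[\Gt(y)-G^\eta(z)]^{-1}\,,\qquad
\theta=\arg\frac{z-x}{y-z}\in(0,\pi)\,.
\end{equation}
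The matrix $W=D^{-1}[\Gt(x)-G^\eta(z)][\Gt(y)-G^\eta(z)]^{-1}$ is symmetric and invertible. It depends neither on the kernel nor on the subtraction constants. Introduce its numerical range and a sector,
\begin{equation}
\mathcal{W}=\{u^\dagger Wu:\ u^\dagger u=1\}\,,\qquad
\mathcal{C}=\{w\neq0:\ 0\leq\arg w<\theta\}\,.
\end{equation}

\begin{theorem}\label{th.main}
Consider all causal amplitudes with a pole at $z$ on the sheet $\eta$.

{\rm (a)} If $\mathcal{W}$ meets $\mathcal{C}$, the smallest possible number of levels in the window is $\nu$.

{\rm (b)} If $\mathcal{W}$ misses $\mathcal{C}$ but contains a point with $\im w\geq0$, the smallest possible number is $\nu+1$.

{\rm (c)} If $\im w<0$ throughout $\mathcal{W}$, there is no such amplitude.

\noindent The minima are attained by a constant kernel plus at most one bare pole.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} With $\Gt(y)=0$ we have $W=D^{-1}-G^\eta(z)^{-1}$. Setting $u=G^\eta(z)v$ turns the pole condition $[1+N(z)G^\eta(z)]v=0$ into
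\begin{equation}\label{eq.Hu}
H(z)\,u=Wu\,.
\end{equation}
Normalize $u$ and let $h(s)=u^\dagger H(s)u$. This function is Herglotz and $h(z)\in\mathcal{W}$, which proves (c).

Suppose that $\Nl=\nu$. By Lemma~\ref{lem.2}, $h$ is analytic and positive on an interval $(x',y')\supset[x,y]$. In the upper half plane $\arg h$ is harmonic with values in $[0,\pi]$, and it vanishes on $(x',y')$. The bounded harmonic function $\arg[(s-x')/(y'-s)]$ has boundary values $0$ on $(x',y')$ and $\pi$ outside. The maximum principle for bounded harmonic functions gives
\begin{equation}
0\leq\arg h(z)\leq\arg\frac{z-x'}{y'-z}<\theta\,.
\end{equation}
Thus $\mathcal{W}$ meets $\mathcal{C}$. In case (b) we therefore have $\Nl\geq\nu+1$.

\emph{Choice of a real vector.} We look for a real unit vector $u$ such that $w=u^TWu$ has $\im w>0$, or else $Wu$ is real. In case (a) we also require $w\in\mathcal{C}$. In case (b), an eigenvector of the real matrix $\im W$ with its largest eigenvalue will do.

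In case (a), suppose first that $\im W$ has a positive eigenvalue. Since $\mathcal{W}$ is convex, it then contains a point $v^\dagger Wv$ in the interior of $\mathcal{C}$. Write $v=v_1+iv_2$ with $v_1,v_2$ real, so that $v^\dagger Wv=v_1^TWv_1+v_2^TWv_2$. As $u$ runs over the real unit vectors in the span of $v_1$ and $v_2$, the number $u^TWu$ traces an ellipse, possibly degenerate. Its convex hull contains $v^\dagger Wv$. The ray running radially outward from this point stays inside $\mathcal{C}$ and meets the ellipse. This gives $u$.

If instead $\im W\leq0$, a point $v^\dagger Wv\in\mathcal{C}$ must be real and positive. Then $\im W$ annihilates $v_1$ and $v_2$, and one of them, normalized, serves as $u$.

\emph{Construction of the kernel.} Let $t(s)=(s-x)/(y'-s)$ with $y'>y$. In case (a), take $y'$ so close to $y$ that $\arg w<\arg t(z)$. Since $\im t(z)>0$, there are unique real vectors $a,b$ with
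\begin{equation}
Wu=a+t(z)\,b\,.
\end{equation}
By the choice of $u$, either $u^Tb>0$ or $b=0$. In case (a) we have $u^Ta>0$. In case (b) we can arrange $a\neq0$, because $Wu\neq0$ and $\arg t(z)$ varies with $y'$. Define
\begin{equation}
\begin{split}
P&=au^T+ua^T-(u^Ta)\,uu^T+\lambda\,(1-uu^T)\,,\qquad Q=\frac{bb^T}{u^Tb}\,,\\
N(s)&=P-D^{-1}+t(s)\,Q\,,
\end{split}
\end{equation}
with $\lambda>0$, and with $Q=0$ if $b=0$. This kernel is causal and has no pole on $[x,y]$. Since $Pu=a$ and $Qu=b$, Eq.~\eqref{eq.Hu} holds.

The block of $P$ orthogonal to $u$ is $\lambda$ times the identity. Its Schur complement is $u^Ta-|a_\perp|^2/\lambda$, where $a_\perp=a-(u^Ta)u$. For large $\lambda$ the matrix $P=H(x)$ is therefore positive definite in case (a). In case (b) it is invertible with at most one negative eigenvalue. Neither $x$ nor $y$ is a level, and Eq.~\eqref{eq.count} gives $\Nl=\nu+n_-(P)$, as required.

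Finally, $T$ does have a pole at $z$. The kernel is rational and $\det(1+NG)\neq0$ on the physical sheet, so the continuation of this determinant does not vanish identically. The matrix $(1+NG^\eta)^{-1}=1-TG^\eta$ is singular at $z$, and hence so is $T$.
\end{proof}

We say that the pole \emph{can be hidden} in case (a). For $S$ waves the criterion reduces to plane geometry. The matrix $W$ is diagonal and $\mathcal{W}$ is the convex hull of its entries $w_i$. Let $\chi_i\in[0,\pi]$ be the angle under which the real segment $[\Gt_i(y),\Gt_i(x)]$ is seen from the point $G_i^\eta(z)$. If $D>0$, then $\arg w_i=\pm\chi_i$, with the sign of $\im G_i^\eta(z)$.

\begin{corollary}\label{cor}
Consider $S$-wave channels with $D>0$, so that $\nu$ is the free count.

{\rm (i)} If $\im G_i^\eta(z)>0$ for all $i$, the pole can be hidden if and only if $\min_i\chi_i<\theta$.

{\rm (ii)} For two channels with $\im G_1^\eta(z)>0>\im G_2^\eta(z)$, it can be hidden if and only if $\chi_1<\theta$ or $\chi_1+\chi_2<\pi$.

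{\rm (iii)} Suppose that $z$ lies in the disc with diameter $[x,y]$, and that each $G_i^\eta(z)$ lies inside the disc with diameter $[\Gt_i(y),\Gt_i(x)]$. Then $\Nl\geq m+1$, whatever the sheet.
\end{corollary}

\begin{proof}
In (i) the arguments in $\mathcal{W}$ fill $[\min\chi_i,\max\chi_i]$. In (ii) they fill $[-\chi_2,\chi_1]$ if $\chi_1+\chi_2<\pi$, and $[\chi_1,2\pi-\chi_2]$ if $\chi_1+\chi_2>\pi$. In the borderline case the segment passes through $0$ and only the two end arguments occur. In (iii), Thales' theorem gives $\theta\leq\pi/2$ and $\re w_i<0$ for all $i$.
\end{proof}

Part (i) describes a conventional resonance above all thresholds. For $x<\re z<y$, the inequality $\arctan\zeta\leq\zeta$ shows that it can be hidden only if
\begin{equation}\label{eq.width}
\im z>\frac{(\re z-x)(y-\re z)}{y-x}\,\min_i\chi_i\,.
\end{equation}
The angles $\chi_i$ stay away from zero as $\im z\to0$, so a sufficiently narrow conventional resonance always adds a level.

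Part (ii) describes a second-sheet pole, and the fourth sheet follows by exchanging the channels. Above the second threshold the condition $\chi_1+\chi_2<\pi$ can persist as $\im z\to0$. Such a shadow pole can then be hidden however narrow it is. This is the mechanism that allows a pole like that of Ref.~\cite{YZG}.

The bound extends to several poles when their couplings are known.

\begin{proposition}
Let a causal amplitude have poles $z_j$ on sheets $\eta_j$, with coupling vectors $v_j$ obeying $[1+N(z_j)G^{\eta_j}(z_j)]v_j=0$. Let $W_j$ be the matrices of Eq.~\eqref{eq.W}, $u_j=[G^{\eta_j}(z_j)-\Gt(y)]v_j$ and $t_j=(z_j-x)/(y-z_j)$. Assume that $1+N(x)\Gt(y)$ is invertible, as it is for generic $x$. Then
\begin{equation}
\Nl\geq\nu+n_-(\Pi)\,,\qquad
\Pi_{jk}=\frac{u_j^\dagger\,\big(W_j^\dagger/\bar t_j-W_k/t_k\big)\,u_k}{t_k-\bar t_j}\,.
\end{equation}
\end{proposition}

\begin{proof}
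The variable $t=(s-x)/(y-s)$ maps the upper half plane onto itself and the window onto $t>0$. The function $H$ is regular at $t=0$ and $t=\infty$, so its Herglotz representation reads
\begin{equation}
H=H(x)+\int\frac{t\;{\rm d}\sigma(\tau)}{\tau(\tau-t)}\,,\qquad \sigma\geq0\,.
\end{equation}
On $\tau>0$ the measure $\sigma$ consists of point masses of total rank $\ell$. It follows that $-H/t=\int{\rm d}\hat\sigma(\tau)/(\tau-t)$, where ${\rm d}\hat\sigma=H(x)\,\delta(\tau)\,{\rm d}\tau-{\rm d}\sigma/\tau$. By Eq.~\eqref{eq.Hu},
\begin{equation}
\Pi_{jk}=\int\frac{u_j^\dagger\,{\rm d}\hat\sigma(\tau)\,u_k}{(\tau-\bar t_j)(\tau-t_k)}\,.
\end{equation}
The negative part of $\hat\sigma$ has total rank $\ell+n_-(H(x))$, which equals $\Nl-\nu$ by Lemma~\ref{lem.2}.
\end{proof}

For conventional resonances with distinct masses in the window and unit $u_j$, the diagonal of $\Pi$ tends to $-\infty$ with the widths, while the other entries stay bounded. When they are narrow enough, each of them adds its own level.

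\section{Lattice spectra and the $Z_c(3900)$ poles}

We take the $S$-wave channels $\jpsi\pi$ and $D\dvb$, labeled 1 and 2, with the loop functions of Refs.~\cite{YZG,Chen}. The box is that of Ref.~\cite{HSC}, with $2\pi/L=646$~MeV. The masses of $\pi$, $\jpsi$, $D$ and $D^*$ are $391$, $3045$, $1885$ and $2009$~MeV. The free levels lie at $3436$, $3868$ and $4173$~MeV in channel 1, and at $3894$ and $4103$~MeV in channel 2. We set $\sqrt x=3446$~MeV, just above the lowest one, so that $m=2$ for $3894<\sqrt y<4103$~MeV.

The angles $\chi_i$ are unchanged if we work with $g=-8\pi G$ and drop an additive constant. Omitting exponentially small volume corrections, as in L\"uscher's formula, we have
\begin{equation}\label{eq.g}
\begin{split}
g^{\pm}&=f\pm\frac{ik}{\sqrt s}\,,\qquad
\tilde g=f+\frac{Z(q^2)}{\pi L\sqrt s}\,,\qquad q=\frac{kL}{2\pi}\,,\\
f&=-\frac{1}{2\pi s}\Big[(m_1^2-m_2^2)\ln\frac{m_1}{m_2}+2m_1m_2\,\xi\sinh\xi\Big]\,.
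\end{split}
\end{equation}
Here $\cosh\xi=(s-m_1^2-m_2^2)/(2m_1m_2)$ and $k\sqrt s=m_1m_2\sinh\xi$. The upper sign refers to the physical sheet. The L\"uscher sum $Z=\sqrt{4\pi}\,Z_{00}(1;q^2)$ tends to $-2\pi^2|q|$ well below threshold. For $0<q^2<1.6$ it is given to sufficient accuracy by
\begin{equation}
\begin{split}
Z\simeq{}&-\frac1{q^2}+\frac6{1-q^2}+\frac{12}{2-q^2}+\frac8{3-q^2}+\frac6{4-q^2}-25.080\\
&+6.268\,q^2+0.512\,q^4+0.074\,q^6+0.012\,q^8+0.002\,q^{10}\,.
\end{split}
\end{equation}
All numbers below are rounded evaluations of these closed formulas, and no fit is involved. The loop functions at the end points are
\begin{center}
\begin{tabular}{c|ccc|ccc}
\hline
$\sqrt s$ (MeV)&$q_1^2$&$Z(q_1^2)$&$\tilde g_1$&$q_2^2$&$Z(q_2^2)$&$\tilde g_2$\\
\hline
3446&0.0168&$-68.3$&$-0.901$&$-1.967$&$-27.7$&$-0.182$\\
4000&1.406&$-2.91$&$-0.312$&0.501&1.14&$-0.008$\\
4020&1.472&2.48&$-0.270$&0.597&5.71&0.026\\
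4050&1.571&11.3&$-0.201$&0.742&16.7&0.110\\
\hline
\end{tabular}
\end{center}
Thus $D>0$ for each of the three choices of $y$.

\emph{Any pole near threshold.} Let $\sqrt y=4050$~MeV and $|\sqrt z-3894~{\rm MeV}|\leq50$~MeV. Then $z$ lies in the disc with diameter $[x,y]$.

In channel 2 we have $|k/\sqrt s|<0.082$ and $|f|<0.009$. Hence $|g_2^\pm|<0.091$, which is inside the disc with diameter $[-0.182,\,0.110]$.

In channel 1 the disc has center $-0.551$ and radius $0.350$. At $3894$~MeV, $g_1^\pm=-0.280\pm0.172i$ lies at a distance $0.321$ from the center. Since $|{\rm d}g_1^\pm/{\rm d}\sqrt s|<2.4\times10^{-4}~{\rm MeV}^{-1}$ in the region, $g_1^\pm$ moves by less than $0.012$ and stays inside the disc.

Corollary~\ref{cor}(iii) now gives the following result. \emph{Every causal two-channel amplitude with a complex pole within $50$~MeV of the $D\dvb$ threshold, on any sheet, has at least three levels between $3446$ and $4050$~MeV.} The free theory has two, and its next level is at $4103$~MeV. No additional term that keeps the kernel causal can remove the third level while keeping such a pole.

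\emph{The second-sheet pole of Ref.~\cite{YZG}.} We place it at the same distance from the lattice threshold, $\sqrt z=(3905+1.5i)$~MeV. Then $g_1^-=-0.281-0.174i$, $g_2^+=-0.005+0.037i$ and $\theta\simeq0.02$.

For $\sqrt y=4000$~MeV we find $\chi_1+\chi_2=1.12+1.28<\pi$. For $\sqrt y=4020$~MeV we find $\chi_1+\chi_2=1.36+2.06>\pi$, with $\chi_1>\theta$. By Corollary~\ref{cor}(ii), some causal amplitude with this pole has only two levels in the window up to $4000$~MeV, and none has only two up to $4020$~MeV.

\emph{The third-sheet pole of Ref.~\cite{Chen}.} In the same way we put $\sqrt z=(3898+32i)$~MeV, which gives $g_1^-=-0.274-0.175i$ and $g_2^-=0.041-0.054i$. For $\sqrt y=4000$~MeV the angles are $\chi_1=1.08$, $\chi_2=0.60$ and $\theta=0.38$. By Corollary~\ref{cor}(i), a third level must already occur below $4000$~MeV.

These results show that agreement with the levels up to the $D\dvb$ threshold leaves the decisive level untested. The downward shift seen in one model in Ref.~\cite{Albaladejo} is unavoidable for all causal contact kernels. This is in line with the observation of Ref.~\cite{Sadl} that the joint fits reproduce the levels less well at higher energies.

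We do not claim that present lattice data exclude the $Z_c(3900)$. The numbers above refer to poles at the lattice masses and to two $S$-wave channels. Channels such as $\eta_c\rho$ and $D^*\dvb$ can be included in Theorem~\ref{th.main}, but they change $\nu$ and enlarge $\mathcal{W}$. Long-range forces such as pion exchange are not described by Eq.~\eqref{eq.G} with a causal kernel, and they can reduce the shift. Finally, the theorem is optimal for the number of levels in one window, and the individual level positions may restrict the poles further.

Within the two-channel contact description, the test is unambiguous. If only two levels are found between $3446$ and $4050$~MeV in this box, no causal kernel has a complex pole within $50$~MeV of the $D\dvb$ threshold.

\end{document}
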